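\documentclass[parskip=half,fontsize=11pt]{scrartcl}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
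\DeclareMathOperator{\tr}{tr}

\title{Sharp A-Posteriori Estimates for the Deep BSDE Method for Strongly Coupled FBSDEs with Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the a-posteriori estimate for the deep BSDE method depends on the bound $K$ of the candidate control when the driver grows quadratically. For Lipschitz coefficients, Bender and Flierl~\cite{BF} proved an estimate whose constants are exponential in $K^4$ and in the squared Lipschitz constant of the control. We extend it to quadratic drivers and measurable controls, with the constant $\ee^{CK^2}$. Our main result concerns the strongly coupled forward-backward stochastic differential equations (FBSDEs) of stochastic control with additive noise, including linear-quadratic problems. There, for a uniformly concave Hamiltonian and a small loss, the constant is only linear in $K$. Examples show that both orders are optimal. It follows that minimizers of the unmodified terminal loss converge for these control problems if the control is clipped, even at a level as large as a small multiple of $|\pi|^{-1/2}$, where $|\pi|$ is the mesh size.

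\medskip
\noindent\emph{Keywords}: deep BSDE, strongly coupled FBSDE, quadratic growth, a-posteriori estimate, stochastic control

\medskip
\noindent\emph{MSC 2020}: 60H10, 60H35, 65C30, 68T07, 93E20
\end{abstract}

\section{Introduction}
This paper is about error control for approximations of the coupled FBSDE
\begin{align}\label{eq:FBSDE}
\left\{\begin{aligned}
X_t&=x_0+\int_0^tb(s,X_s,Y_s,Z_s)\dd s+\int_0^t\sigma(s,X_s,Y_s)\dd W_s,\\
Y_t&=g(X_T)-\int_t^TF(s,X_s,Y_s,Z_s)\dd s-\int_t^TZ_s\cdot\mathrm{d}W_s.
\end{aligned}\right.
\end{align}
Here $(W_t)_{t\ge0}$ is a $d$-dimensional Brownian motion with augmented filtration $(\cF_t)_{t\geq0}$, the horizon $T$ is arbitrary, and $(X,Y,Z)$ takes values in $\R^d\times\R\times\R^d$. The coefficients are deterministic, and $F$ may grow quadratically. Such systems arise from dynamic programming in stochastic control, where $b$ is the optimal drift and $-F$ the optimal running cost~\cite{YZ}. They are linked to quasi-linear parabolic PDEs by the four-step scheme of Ma, Protter and Yong~\cite{MPY}.

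The deep BSDE method of E, Han and Jentzen~\cite{EHJ,HJE} runs both equations forward on a time grid $\pi$, starting from a guess $y_0$ for $Y_0$ and using a feedback $Z_t=\rho(t,X_t)$. It then minimizes the terminal loss $L=\E|Y_T-g(X_T)|^2$ over $(y_0,\rho)$. This is justified if $L$ controls the squared $L^2$-error $\cE$. Estimates of this kind are due to Bender and Steiner~\cite{BS} for decoupled equations, to Han and Long~\cite{HL} and Negyesi, Huang and Oosterlee~\cite{NHO} under weak coupling, and to Reisinger, Stockinger and Zhang~\cite{RSZ} under monotonicity. Jiang and Li~\cite{JL} treat arbitrary horizons by means of a smooth decoupling field. Recent residual-based estimates can be found in \cite{CLX,Zha}.

The closest result is that of Bender and Flierl \cite[Theorem~3.1]{BF}, who allow strong $Z$-coupling. They assume Lipschitz coefficients, bounded $b$, $\sigma$, $\sigma^{-1}$, and a PDE solution with bounded gradient and bounded $\alpha$-H\"older Hessian. If $\rho$ has bound $K$ and H\"older-Lipschitz constant $H$, they show
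\begin{align}\label{eq:BF}
\cE\le C\bigl(\ee^{CK^4}L+\ee^{C(K^2+H^2)}(|\pi|+|\pi|^\alpha)\bigr)\qquad\text{for }|\pi|\le(C(1+K^4))^{-1}.
\end{align}
Quadratic control costs are excluded, and these are the cases in which the method is in doubt. Andersson, Andersson and Oosterlee~\cite{AAO} observed numerically that it fails for a linear-quadratic problem, and they proposed modified losses in \cite{AAO,AAO2}. In \cite{AAO} the failure is attributed to the $Z$-coupling, and in \cite{BF} to the coupling combined with the growth of the coefficients.

We prove the following for all measurable $\rho$ bounded by $K\ge1$ and for $|\pi|\le(CK^2)^{-1}$. First, in a setting which contains that of \cite{BF} and admits quadratic drivers, $\cE\le C\ee^{CK^2}(L+|\pi|)$. This follows from a short stability argument (Theorem~\ref{thm:general}), and the order $K^2$ in the exponent is optimal already for a decoupled equation. Second, for the FBSDEs of stochastic control with constant $\sigma$, the exponential disappears. In its simplest form, our main result (Theorem~\ref{thm:main}) reads
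\begin{align}\label{eq:simple}
\cE\le CK\,(L+|\pi|)\qquad\text{whenever }KL\le1,
\end{align}
and the factor $K$ is optimal. A version for unbounded data covers linear-quadratic problems. Thus quadratic growth does rule out an estimate that is uniform in the control. The $Z$-coupling, however, improves the dependence on $K$: for one and the same PDE, the best constant is exponential in $K^2$ in the decoupled formulation and linear in $K$ in the coupled one. We know of no earlier estimate for quadratic drivers in terms of the unmodified loss with a constant polynomial in $K$.

The usual comparison with the true solution leads to a driver with Lipschitz constant of order $K$, and hence to $\ee^{CK^2}$. To prove \eqref{eq:simple}, we compare the cost of the candidate control with its own translate by $K^{-1}$ in space and $K^{-2}$ in time. Because the drift is the gradient of the Hamiltonian, the first-order term cancels in this difference. The idea is borrowed from Nirenberg's method of difference quotients~\cite{Nir}. We combine it with a density lower bound for the Euler scheme (cf.\ Lemaire and Menozzi~\cite{LM}) and with convex test functions as in Kobylanski's theory of quadratic BSDEs~\cite{Kob}. Truncation of $Z$ at a grid-dependent level is familiar from backward schemes, see Chassagneux and Richou~\cite{CR}.

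The assumptions are collected in Section~\ref{sec:setting}. Section~\ref{sec:method} describes the scheme and states the results, and Section~\ref{sec:examples} shows that they are optimal. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:sufficient} verifies its hypotheses for two classes of equations.

\section{Setting and Assumptions}\label{sec:setting}
We write $|\cdot|$ for the Euclidean and the Frobenius norm. Constants $C\geq1$ may change from line to line. They depend on the FBSDE only, and never on $K$, $\pi$, $y_0$ or $\rho$. The PDE associated with \eqref{eq:FBSDE} is
\begin{align}\label{eq:PDE}
u_t+\tfrac12\tr\bigl[(\sigma\sigma^\top)(t,x,u)\nabla^2u\bigr]+\nabla u\cdot b(t,x,u,v)=F(t,x,u,v),\qquad u(T,\cdot)=g,
\end{align}
where $v\coloneqq\sigma(t,x,u)^\top\nabla u$. Classical solutions are those in $C^{1,2}([0,T]\times\R^d)$.

The first assumption describes the FBSDEs of stochastic control. The parameter $\iota$ separates the case of a bounded gradient ($\iota=0$) from that of data which also grow quadratically in $x$ ($\iota=1$).

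\begin{assumption}\label{ass:control}
There are $A\ge1$ and $\iota\in\{0,1\}$ such that the following holds.
\begin{itemize}
\item[(i)] The matrix $\sigma$ is constant and invertible, and
\[
b=\sigma\nabla_z\cH,\qquad F=z\cdot\nabla_z\cH-\cH
\]
for a function $\cH(t,x,z)$ which is concave and differentiable in $z$.
\item[(ii)] With $\mu\coloneqq1+\iota(|x|+|x'|)+|z|+|z'|$ and $\fd\coloneqq|t-t'|^{1/2}+\mu|t-t'|+|x-x'|+|z-z'|$,
\[
|\cH(t,x,z)-\cH(t',x',z')|\le A\mu\fd,\qquad|\nabla_z\cH(t,x,z)-\nabla_z\cH(t',x',z')|\le A\fd.
\]
\item[(iii)] PDE~\eqref{eq:PDE}, which now reads $u_t+\frac12\tr[\sigma\sigma^\top\nabla^2u]+\cH(t,x,v)=0$, has a classical solution with $|v(t,x)|\le A(1+\iota|x|)$ and $|v(t,x)-v(t',x')|\le A\fd$, where $\fd$ is taken at $z=z'=0$.
\end{itemize}
\end{assumption}

We call $\cH$ \emph{uniformly concave} if $A$ can be chosen so that $z\mapsto\cH(t,x,z)+|z|^2/A$ is concave for all $(t,x)$.

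\begin{remark}
For a control problem with drift $\bar b(t,x,\alpha)$ and running cost $\bar f(t,x,\alpha)$, take
$\cH=\inf_\alpha\{z\cdot\sigma^{-1}\bar b+\bar f\}$.
If $\cH$ is differentiable in $z$ and the infimum is attained, then $b$ and $-F$ in (i) are the values of $\bar b$ and $\bar f$ at the minimizer. This is the FBSDE considered in \cite{AAO}.
\end{remark}

The second assumption imposes no structure. It is implied by \cite[Assumptions~2.1 and~2.4]{BF}.

\begin{assumption}\label{ass:general}
\begin{itemize}
\item[(i)] There is $A\ge1$ such that $|b|\le A(1+|z|)$ and $|\sigma|\le A$. With $\fd'\coloneqq|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|$, the increments of $b$ and $\sigma$ between $(t,x,y,z)$ and $(t',x',y',z')$ are bounded by $A\fd'$, and that of $F$ by $A(1+|z|+|z'|)\fd'$.
\item[(ii)] PDE~\eqref{eq:PDE} has a classical solution with bounded $\nabla u$ and $\nabla^2u$. Moreover, $u$ and $\nabla u$ are $\frac12$-H\"older continuous in $t$, uniformly in $x$.
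\end{itemize}
\end{assumption}

Under either assumption, the SDE with coefficients $b(t,x,u,v)$ and $\sigma(t,x,u)$ is Lipschitz. Let $X$ be its solution starting from $x_0$, and put $Y_t\coloneqq u(t,X_t)$ and $Z_t\coloneqq v(t,X_t)$. By It\^o's formula, $(X,Y,Z)$ solves \eqref{eq:FBSDE}. This is the solution to be approximated.

\section{Error Bounds for the Deep BSDE Method}\label{sec:method}
Let $\pi=\{0=t_0<\dots<t_N=T\}$ have mesh size $|\pi|$, and put $\Delta W_i\coloneqq W_{t_{i+1}}-W_{t_i}$. For $K\ge1$, let $\Theta_K$ be the set of all Borel functions $\rho\colon[0,T]\times\R^d\to\R^d$ with $|\rho|\le K$. Given $\eta=(y_0,\rho)\in\R\times\Theta_K$, the scheme starts from $(X^\pi_0,Y^\pi_0)\coloneqq(x_0,y_0)$ and reads
\begin{align}\label{eq:Euler}
\left\{\begin{aligned}
Z^\pi_i&\coloneqq\rho(t_i,X^\pi_i),\\
X^\pi_{i+1}&\coloneqq X^\pi_i+b_i\,(t_{i+1}-t_i)+\sigma_i\Delta W_i,\\
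Y^\pi_{i+1}&\coloneqq Y^\pi_i+F_i\,(t_{i+1}-t_i)+Z^\pi_i\cdot\Delta W_i,
\end{aligned}\right.
\end{align}
where $b_i,\sigma_i,F_i$ are the coefficients evaluated at $(t_i,X^\pi_i,Y^\pi_i,Z^\pi_i)$. We denote the right-continuous piecewise constant extension by $(X^{\eta,\pi},Y^{\eta,\pi},Z^{\eta,\pi})$. The continuous extension $(\bar X_t,\bar Y_t)$ is obtained by replacing $t_{i+1}$ with $t\in[t_i,t_{i+1}]$ in \eqref{eq:Euler}.

As in \cite{BF}, the loss is $L_{\eta,\pi}\coloneqq\E|Y^\pi_N-g(X^\pi_N)|^2$ and the error is $\cE_{\eta,\pi}\coloneqq\cE^X+\cE^Y+\cE^Z$, where
\begin{gather*}
\cE^X\coloneqq\sup_{t\le T}\E|X_t-X^{\eta,\pi}_t|^2,\qquad
\cE^Z\coloneqq\E\int_0^T|Z_t-Z^{\eta,\pi}_t|^2\dd t,\\
\cE^Y\coloneqq\max_{i\le N}\E|Y_{t_i}-Y^\pi_i|^2+\E\int_0^T|Y_t-Y^{\eta,\pi}_t|^2\dd t.
\end{gather*}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:control} there is a constant $C$ with the following property. Let $K\ge1$, $\eta\in\R\times\Theta_K$, and let $\pi$ be equidistant with $|\pi|\le(CK^2)^{-1}$. Put
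\[
\cL\coloneqq L_{\eta,\pi}+|\pi|+\iota\,\ee^{-K^2},\qquad\cB\coloneqq K\cL\,(1+K\cL).
\]
\begin{itemize}
\item[(a)] It holds that $\cE^X\le C\cB$ and $|y_0-Y_0|\le C(\cL^{1/2}+\cB)$.
\item[(b)] If $\cH$ is uniformly concave, then $\cE^Z\le C\cB$ and $\cE^Y\le C\cB\,(1+\cB+\iota|\log\cB|)$.
\item[(c)] With or without uniform concavity, the bounds in (b) hold with $K^2\cL$ in place of $\cB$.
\end{itemize}
In particular, \eqref{eq:simple} holds if $\iota=0$ and $\cH$ is uniformly concave.
\end{theorem}

Without the control structure we have the following bound, which is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:general} there is a constant $C$ such that, for all $K\ge1$, $\eta\in\R\times\Theta_K$ and all grids with $|\pi|\le(CK^2)^{-1}$,
\[
\cE_{\eta,\pi}\le C\ee^{CK^2}\bigl(L_{\eta,\pi}+|\pi|\bigr).
\]
\end{theorem}

Theorem~\ref{thm:general} implies \eqref{eq:BF}. Like \eqref{eq:BF}, it yields convergence only if $K$ grows at most like a power of $|\log|\pi||$. Theorem~\ref{thm:main} permits a much wider range.

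\begin{cor}\label{cor:min}
Under Assumption~\ref{ass:control} there is a constant $C$ with the following property. Let $\pi$ be equidistant, $\lambda_\pi\coloneqq1+\iota|\log|\pi||$ and $C\lambda_\pi\le K^2\le(C|\pi|)^{-1}$. Then $\inf_{\eta\in\R\times\Theta_K}L_{\eta,\pi}\le C|\pi|$. Every $\eta\in\R\times\Theta_K$ whose loss is within $|\pi|$ of this infimum satisfies
\[
|y_0-Y_0|\le C|\pi|^{1/2}\qquad\text{and}\qquad\cE_{\eta,\pi}\le CK^2|\pi|\lambda_\pi.
\]
If $\cH$ is uniformly concave, then $\cE_{\eta,\pi}\le CK|\pi|\lambda_\pi\le C|\pi|^{1/2}\lambda_\pi$.
\end{cor}

\begin{remark}
\begin{itemize}
\item[(a)] No regularity of $\rho$ is needed. The results therefore cover any network with clipped output, including the original architecture with one network per time step. This removes the restrictions discussed at the end of \cite[Section~3]{BF}.
\item[(b)] Since $K$ is only an upper bound for $\rho$, one may always take $K=(C|\pi|)^{-1/2}$. For uniformly concave $\cH$, a loss of order $o(|\pi|^{1/2})$ thus forces $\cE_{\eta,\pi}\to0$. A loss of order $O(|\pi|^{1/2})$ does not, by Example~\ref{ex:coupled}.
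\item[(c)] Corollary~\ref{cor:min} is an asymptotic statement about minimizers, and its constants may be large. It does not contradict the computations on fixed grids in \cite{AAO,AAO2}, and it says nothing about the training algorithm.
\item[(d)] We have not been able to remove the condition $K^2|\pi|\le1/C$, nor to extend Theorem~\ref{thm:main} to state-dependent $\sigma$.
\end{itemize}
\end{remark}

\section{Examples}\label{sec:examples}
In both examples $d=T=\sigma=1$, $x_0=0$ and $g=0$. The PDE is
\begin{align}\label{eq:HJ}
u_t+\tfrac12u_{xx}-\tfrac12u_x^2=0,
\end{align}
so that $u=0$, $X=W$ and $Y=Z=0$. The candidate controls are gradients of other solutions of \eqref{eq:HJ}, obtained from the Cole--Hopf transform.

\begin{example}[Optimality of Theorem~\ref{thm:main}]\label{ex:coupled}
Let $\cH=-z^2/2$, that is, $b=-z$ and $F=-z^2/2$. Then $\iota=0$ and $\cH$ is uniformly concave. We claim that, for $K\ge C$, $\lambda\in[0,K/4]$ and $h\coloneqq|\pi|\le(CK^2)^{-1}$, there is $\eta\in\R\times\Theta_K$ with
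\begin{align}\label{eq:lower}
K\cL\le C(1+\lambda)\qquad\text{and}\qquad\cE^Z\ge y_0-Y_0\ge(1+\lambda)^2/8.
\end{align}
Hence the bounds on $\cE^Z$ and $|y_0-Y_0|$ are attained up to a constant, for every admissible mesh size. The choice $\lambda=0$ shows that $K$ cannot be replaced by $o(K)$ in $\cB$. The choice $\lambda=K/4$ shows that $K^2$ is optimal in part~(c).

Put
\[
\psi(x)\coloneqq\frac1{1+\ee^{-K(x-\lambda)}},\quad U(t,x)\coloneqq-\log\E\psi(x+W_{1-t}),\quad\rho\coloneqq U_x,\quad y_0\coloneqq U(0,0).
\]
Informally, this control conditions the state on $X_1>\lambda$. The function $U\ge0$ solves \eqref{eq:HJ}. From $0\le\psi'\le K\psi$ and $|\psi''|\le K^2\psi$ we get $-K\le\rho\le0$ and $|\rho_x|\le2K^2$. Since $\E\psi(W_1)\le\frac12$ and $\psi(x)\le\ee^{\lambda(x-\lambda)}$, we have $y_0\ge\max\{\log2,\lambda^2/2\}\ge(1+\lambda)^2/8$.

Let $\varphi$ be the standard normal density. Then $\E\psi(W_1)\ge\frac12\PP(W_1\geq\lambda)\ge\varphi(\lambda)/(C(1+\lambda))$. Both $\psi'/K$ and $\psi^{1/2}-\psi$ are bounded by $\ee^{-K|x-\lambda|/2}$, and $\varphi(x)\le\varphi(\lambda)\ee^{K|x-\lambda|/4}$. With $s\coloneqq(1+\lambda)/K$, this gives
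\begin{align}\label{eq:ex1}
|\rho(0,0)|\le CKs\qquad\text{and}\qquad\ee^{y_0}\,\E\psi(W_1)^{1/2}-1\le Cs.
\end{align}

Next we bound the discretization error $R_t\coloneqq U(t,\bar X_t)-\bar Y_t$. Put $p_t\coloneqq\rho(t,\bar X_t)$, $q_t\coloneqq\rho_x(t,\bar X_t)$, and $\theta_t\coloneqq p_t-p_{t_i}$ on $[t_i,t_{i+1})$. By It\^o's formula,
\[
\mathrm{d}p_t=\theta_tq_t\dd t+q_t\dd W_t,\qquad\mathrm{d}R_t=\tfrac12\theta_t^2\dd t+\theta_t\dd W_t,\qquad R_0=0.
\]
Write $\E_i\coloneqq\E[\,\cdot\,|\cF_{t_i}]$. As $h|q|\le2$, Gronwall's lemma on each step yields
\[
\E_i\int_{t_i}^1\theta_t^2\dd t\le Ch\,\E_i\int_{t_i}^1q_t^2\dd t,\qquad\text{hence}\qquad\E_i\int_{t_i}^1|\theta_tq_t|\dd t\le C\sqrt h\,\E_i\int_{t_i}^1q_t^2\dd t.
\]
Since $K\sqrt h$ is small, It\^o's formula for $p^2$ gives $\E_i\int_{t_i}^1q_t^2\dd t\le2\E_ip_1^2\le2K\E_i|p_1|$. As $p\le0$, we also get $\E|p_1|\le|p_0|+CK\sqrt h\,\E|p_1|$, and so $\E|p_1|\le2|p_0|$. For $I\coloneqq\int_0^1\theta_t^2\dd t$ it follows that $\E I\le ChK|p_0|\le Cs$. Each step contributes at most $K^2h\le1$ to $I$, and $\E_i\int_{t_i}^1\theta_t^2\dd t\le CK^2h\le C$. Expanding the square therefore shows $\E I^2\le C\E I$. Thus $\E R_1+\E R_1^2\le Cs$.

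Finally, let $V\coloneqq\bar Y_1-\frac12U(1,\bar X_1)$. Since $U\ge0$, we have $V\ge-R_1$ and $-R_1\le\bar Y_1=2V+R_1$. The density $\exp(\bar Y_1-y_0)$ turns $\bar X$ into a Brownian motion, so $\E\ee^V=\ee^{y_0}\E\psi(W_1)^{1/2}$. From $(V^+)^2\le2(\ee^V-1-V)$ and \eqref{eq:ex1} we obtain $\E(V^+)^2\le Cs$. Hence $L_{\eta,\pi}=\E\bar Y_1^2\le Cs$. Moreover, $\cE^Z=2(y_0-\E\bar Y_1)\ge y_0$ for large $K$. This proves \eqref{eq:lower}.
\end{example}

\begin{example}[Optimality of Theorem~\ref{thm:general}]\label{ex:decoupled}
Let $b=0$ and $F=z^2/2$, so that Assumption~\ref{ass:general} holds. The function $U(t,x)\coloneqq-\log(1+\ee^{Kx-K^2t/2})$ solves \eqref{eq:HJ}. Take $y_0\coloneqq U(0,0)=-\log2$ and $\rho\coloneqq U_x$, which is Lipschitz and bounded by $K$. By It\^o's formula, $Y^\pi_N\to U(1,W_1)$ in $L^2$ as $|\pi|\to0$. Since $\log(1+s)\le4s^{1/4}$,
\[
\lim_{|\pi|\to0}L_{\eta,\pi}\le16\,\E\,\ee^{KW_1/2-K^2/4}=16\,\ee^{-K^2/8},\qquad\text{whereas}\qquad\cE_{\eta,\pi}\ge(\log2)^2.
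\]
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Assumption~\ref{ass:control} holds throughout this section. The substitution $x\mapsto\sigma^{-1}x$ leaves $Y$, $Z$ and the loss unchanged, so we take $\sigma$ to be the identity. We write $h\coloneqq|\pi|$, $t_i\coloneqq ih$ for all $i\in\mathbb N_0$, and $W^*\coloneqq\sup_{t\le T}|W_t|$. We assume that $K^2h$ lies below a positive constant, which will be decreased finitely many times.

\subsection{The Auxiliary Markov Chain}
Assumption~\ref{ass:control}(ii) gives $|\nabla_z\cH(t,x,z)|\le C(1+\iota|x|+|z|)$. By Gronwall's lemma,
\begin{align}\label{eq:Xbound}
\max_{i\le N}|X^\pi_i|\le C(K+W^*).
\end{align}
If $\iota=1$, we can thus choose $R=CK$ such that $\Omega_0\coloneqq\{\max_i|X^\pi_i|\le R\}$ satisfies $\PP(\Omega_0^c)\le C\ee^{-4K^2}$. If $\iota=0$, put $R\coloneqq\infty$. Let $\bar x$ be the projection of $x$ onto the ball of radius $R$, and let $\bar t_i\coloneqq t_i\wedge T$. For $i\in\mathbb N_0$ define
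\begin{align*}
G_i(x,z)&\coloneqq\cH(\bar t_i,\bar x,v(\bar t_i,\bar x)+z)-\cH(\bar t_i,\bar x,v(\bar t_i,\bar x)),\\
\zeta_i(x)&\coloneqq\bigl(\rho(\bar t_i,\bar x)-v(\bar t_i,\bar x)\bigr)\one_{\{i<N\}},\\
\beta_i(x)&\coloneqq\nabla_zG_i(x,\zeta_i(x)),\qquad c_i(x)\coloneqq G_i(x,\zeta_i(x))-\zeta_i(x)\cdot\beta_i(x).
\end{align*}
By Assumption~\ref{ass:control}, there is $\kappa=CK$ such that
\begin{align}\label{eq:P1}
|\zeta_i|,|\beta_i|\le\kappa,\qquad0\le c_i\le A|\zeta_i|^2,\qquad|G_i(x,\zeta_i(x))|\le C\kappa|\zeta_i(x)|.
\end{align}
Moreover, $G_i(x,0)=0$. If $0\le r\le1/\kappa$, $|x-x'|\le r$, $|k-i|h\le r^2$ and $|z|,|z'|\le\kappa$, then
\begin{align}\label{eq:P2}
|\nabla_zG_k(x',z')-\nabla_zG_i(x,z)|\le C(|z-z'|+r),
\end{align}
because $\mu\le C\kappa$ at the points involved.

The auxiliary chain is $\xi_{i+1}=\xi_i+h\beta_i(\xi_i)+\Delta W_i$, and $\E_{i,x}$ refers to the start $\xi_i=x$. We introduce the bounded Borel functions
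\[
w_i(x)\coloneqq\E_{i,x}\sum_{k\ge i}h\,c_k(\xi_k),\qquad J_i(x)\coloneqq\E_{i,x}\sum_{k\ge i}h\,|\zeta_k(\xi_k)|^2,
\]
which are the excess cost and the control error, and further
\begin{gather}
\epsilon_i(x,y)\coloneqq w_{i+1}(y)-w_i(x)+hG_i(x,\zeta_i(x))-\zeta_i(x)\cdot(y-x),\label{eq:eps}\\
\ell_i(x)\coloneqq\E_{i,x}\,\epsilon_i(x,\xi_{i+1})^2,\qquad\Lambda_i(x)\coloneqq\E_{i,x}\sum_{k\ge i}\ell_k(\xi_k).\nonumber
\end{gather}
These five functions vanish for $i\ge N$. From now on, a function without argument is evaluated along the chain, e.g.\ $\zeta_i=\zeta_i(\xi_i)$ and $\epsilon_i=\epsilon_i(\xi_i,\xi_{i+1})$. Then
\begin{align}\label{eq:wdyn}
w_{i+1}-w_i=\zeta_i\cdot\Delta W_i-hc_i+\epsilon_i.
\end{align}
By the Markov property, the $\epsilon_i$ are martingale differences. Summing \eqref{eq:wdyn} shows that
\begin{align}\label{eq:Lambda}
\Lambda_j(x)=\Var_{j,x}\Bigl(\sum_{i\ge j}(\zeta_i\cdot\Delta W_i-hc_i)\Bigr).
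\end{align}
So $\Lambda$ plays the role of the loss. The next two lemmas control the residual $\epsilon$ when the drift or the position is changed.

\begin{lem}\label{lem:shift}
Let $|\theta|\le\kappa$ and $\tilde\epsilon\coloneqq\epsilon_k(y,y+h\theta+\Delta W_0)$. Then
\[
|\E\tilde\epsilon|\le C|\theta-\beta_k(y)|\sqrt{h\ell_k(y)}\qquad\text{and}\qquad\E\bigl[|\Delta W_0||\tilde\epsilon|\bigr]\le C\sqrt{h\ell_k(y)}.
\]
\end{lem}
\begin{proof}
Put $\vartheta\coloneqq\theta-\beta_k(y)$ and $\mathcal D\coloneqq\exp(\vartheta\cdot\Delta W_0-h|\vartheta|^2/2)$. The variable $\epsilon\coloneqq\epsilon_k(y,y+h\beta_k(y)+\Delta W_0)$ has mean zero and variance $\ell_k(y)$. The two expectations equal $\E[\epsilon(\mathcal D-1)]$ and $\E[|\Delta W_0-h\vartheta||\epsilon|\mathcal D]$. As $h|\vartheta|^2\le4$, we have $\E(\mathcal D-1)^2\le Ch|\vartheta|^2$ and $\E[|\Delta W_0-h\vartheta|^2\mathcal D^2]\le Ch$. Now apply the Cauchy--Schwarz inequality.
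\end{proof}

In what follows, $n\ge1$ is an integer with $r\coloneqq\sqrt{nh}\le1/\kappa$. The bracket $\langle\cdot\rangle$ denotes the average over $a$ in the ball $B_r\coloneqq\{|a|\le r\}$. The constants in Lemmas~\ref{lem:density} and~\ref{lem:step} do not depend on $n$.

\begin{lem}\label{lem:density}
There is a constant $C_0\ge2$ such that, for all $i$, $x$, Borel functions $f\ge0$ and $m\ge C_0\kappa r$,
\[
\langle f(x+a)\rangle\le C_0\,\E_{i,x}f(\xi_{i+n}),\qquad
\bigl\langle\one_{\{|w_{i+n}(x+a)-w_i(x)|>m\}}\bigr\rangle\le\frac{4C_0}{m^2}\,\E_{i,x}\sum_{k=i}^{i+n-1}\ell_k.
\]
\end{lem}
\begin{proof}
All sums run over $i\le k<i+n$. Consider the path functionals
\[
U\coloneqq\sum\bigl(\beta_k\cdot(\xi_{k+1}-\xi_k)-\tfrac h2|\beta_k|^2\bigr),\qquad
S\coloneqq\sum\bigl(\zeta_k\cdot(\xi_{k+1}-\xi_k)-hG_k(\xi_k,\zeta_k)\bigr).
\]
The law of the chain has density $\ee^U$ with respect to that of the Gaussian random walk started at $x$. Condition this walk to end at $y\in x+B_r$, and put $l\coloneqq i+n-k$. Given the past, $\xi_{k+1}-\xi_k$ then has mean $(y-\xi_k)/l$ and covariance at most $h$ times the identity. The expectation of $|y-\xi_k|$ is at most $lr/n+\sqrt{dlh}$, and
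\[
\sum_{l=1}^n\bigl(r/n+\sqrt{dh/l}\bigr)\le(1+2\sqrt d)\,r.
\]
Split each increment into its conditional mean and a martingale difference. By \eqref{eq:P1} and $nh\kappa^2\le\kappa r$, the bridge expectation of $|U|+|S|$ is at most $C'\kappa r$ for a constant $C'$. Hence $\mathcal A\coloneqq\{|U|+|S|\le2C'\kappa r\}$ has bridge probability at least $\frac12$, and $\ee^U\ge\ee^{-2C'}$ on $\mathcal A$. The endpoint of the walk has density at least $r^{-d}/C$ on $x+B_r$. Therefore
\[
\langle f(x+a)\rangle\le C_0\,\E_{i,x}[f(\xi_{i+n})\one_{\mathcal A}],
\]
where we may take $C_0\ge\max\{2,4C'\}$. This proves the first claim.

By \eqref{eq:eps}, $w_{i+n}(\xi_{i+n})-w_i(x)=S+\sum\epsilon_k$, and $|S|\le m/2$ on $\mathcal A$. The second claim follows by taking for $f$ the indicator in question and applying Chebyshev's inequality to $\sum\epsilon_k$.
\end{proof}

\subsection{A-Posteriori Error of the Auxiliary Chain}
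Start the chain at $\xi_j=x$ with $j<N$. Let $a$ be uniformly distributed on $B_r$ and independent of $W$. In this subsection $\E$ includes the average over $a$, and $\E_i$ is the conditional expectation given $\cF_{t_i}$ and $a$. We compare the chain with its translate by means of
\[
\delta_i\coloneqq w_{i+n}(\xi_i+a)-w_i,\qquad\chi_i\coloneqq\zeta_{i+n}(\xi_i+a)-\zeta_i,\qquad\ell_i'\coloneqq\ell_{i+n}(\xi_i+a).
\]
Note that $\delta_N=0$ and $|\chi_i|\le2\kappa$.

\begin{lem}\label{lem:step}
We have $\delta_{i+1}-\delta_i=\chi_i\cdot\Delta W_i+\cR_i$, where
\begin{align}
|\E_i\cR_i|&\le C\bigl(h|\chi_i|^2+hr|\zeta_i|+hr^2+\ell_i'\bigr),\label{eq:R1}\\
\E_i\bigl[|\Delta W_i||\cR_i|\bigr]&\le C\sqrt h\,\Bigl(\kappa h(|\chi_i|+r)+\sqrt{\ell_i+\ell_i'}\Bigr).\label{eq:R2}
\end{align}
Moreover,
\begin{align}\label{eq:recover}
|\zeta_i|\le C\Bigl\langle|\delta_i|/r+|\chi_i|+\sqrt{\ell_i'/h}\Bigr\rangle.
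\end{align}
\end{lem}
\begin{proof}
Put $\epsilon_i'\coloneqq\epsilon_{i+n}(\xi_i+a,\xi_{i+1}+a)$. By \eqref{eq:eps}, $\cR_i=h\gamma_i+\epsilon_i'-\epsilon_i$ with
\[
\gamma_i\coloneqq\chi_i\cdot\beta_i-G_{i+n}(\xi_i+a,\zeta_i+\chi_i)+G_i(\xi_i,\zeta_i).
\]
Here the coupling enters: the drift is $\beta_i=\nabla_zG_i(\xi_i,\zeta_i)$, so the term of first order in $\chi_i$ cancels. By \eqref{eq:P2} and $G_k(\cdot,0)=0$ we get $|\gamma_i|\le C(|\chi_i|^2+r|\zeta_i+\chi_i|)$. This is bounded both by $C(|\chi_i|^2+r|\zeta_i|+r^2)$ and by $C\kappa(|\chi_i|+r)$. Also, $|\beta_i-\beta_{i+n}(\xi_i+a)|\le C(|\chi_i|+r)$ by \eqref{eq:P2}. Lemma~\ref{lem:shift} with $\theta=\beta_i$ now gives \eqref{eq:R1} and \eqref{eq:R2}.

For \eqref{eq:recover}, let $k\coloneqq i+n$ and $\bar w(y)\coloneqq\E w_{k+1}(y+\Delta W_0)$. This function is smooth, with $\nabla\bar w(y)=h^{-1}\E[w_{k+1}(y+\Delta W_0)\Delta W_0]$. From \eqref{eq:eps}, \eqref{eq:P1} and Lemma~\ref{lem:shift} with $\theta=0$,
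\[
|\bar w(y)-w_k(y)|\le C\bigl(h\kappa|\zeta_k(y)|+\sqrt{\ell_k(y)}\bigr),\qquad|\nabla\bar w(y)-\zeta_k(y)|\le C\sqrt{\ell_k(y)/h}.
\]
Let $\phi$ be a smooth probability density supported in $B_r$ with $\phi+r|\nabla\phi|\le Cr^{-d}$. Integration by parts gives
\[
\int\phi(a)\nabla\bar w(\xi_i+a)\dd a=-\int\nabla\phi(a)\bigl(\bar w(\xi_i+a)-w_i\bigr)\dd a.
\]
Insert the two bounds and use $r\ge\sqrt h$. We obtain \eqref{eq:recover} with the additional term $C\kappa\sqrt h\,|\zeta_i|$ on the right, which is absorbed because $\kappa^2h$ is small.
\end{proof}

The next lemma is the core of the proof. It shows that the excess cost is bounded wherever the remaining loss is at most $1/\kappa$.

\begin{lem}\label{lem:core}
For all $j$ and $x$,
\[
J_j(x)\le C\bigl(1+\kappa^2\Lambda_j(x)\bigr)\qquad\text{and}\qquad w_j(x)\le C\bigl(1+\kappa\Lambda_j(x)\bigr)^2.
\]
\end{lem}
\begin{proof}
Let $j<N$ and $\Lambda\coloneqq\Lambda_j(x)$. Sums and maxima without limits run over $j\le i<N$.

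\emph{Step 1: A convex test function.} Let $m\in(0,1]$, and suppose that $C_0\kappa r\le m$. Then $\sqrt h|\chi_i|\le2\kappa\sqrt h\le m$. The even convex function $\Phi(s)\coloneqq\sqrt{m^2+s^2}-m$ satisfies
\[
|\Phi'|\le1,\qquad\Phi''\le1/m,\qquad(\Phi')^2\le2\Phi/m,\qquad s^2\wedge1\le3\Phi(s),
\]
and $\Phi''\ge1/(12m)$ on $[-2m,2m]$. Let $c_*\coloneqq\E[\mathcal N^2\one_{\{|\mathcal N|\le1\}}]/24$ for a standard normal variable $\mathcal N$. The Taylor remainder of $\Phi$ is nonnegative. Restricting it to $\{|\chi_i\cdot\Delta W_i|\le\sqrt h|\chi_i|\}$ gives
\[
\E_i\Phi(\delta_i+\chi_i\cdot\Delta W_i)\ge\Phi(\delta_i)+\frac{c_*}m\,h|\chi_i|^2\one_{\{|\delta_i|\le m\}}.
\]
By convexity and $\Phi''\le1/m$,
\[
\Phi(\delta_{i+1})\ge\Phi(\delta_i+\chi_i\cdot\Delta W_i)+\Phi'(\delta_i)\cR_i-m^{-1}|\chi_i||\Delta W_i||\cR_i|.
\]
We combine these inequalities with \eqref{eq:R1}, \eqref{eq:R2}, $\kappa\sqrt h\le m$ and Young's inequality. The result is
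\begin{align}\label{eq:Ito}
\begin{split}
\E_i\Phi(\delta_{i+1})-\Phi(\delta_i)\ge{}&\Bigl(\frac{c_*}m-C_1\Bigr)h|\chi_i|^2-C_1hr|\zeta_i||\Phi'(\delta_i)|\\
&-\frac{C_1}{m^2}\Bigl(\ell_i+\ell_i'+hr^2+h\kappa^2\one_{\{|\delta_i|>m\}}\Bigr),
\end{split}
\end{align}
with $C_1$ independent of $m$ and $n$. Now fix $m\coloneqq c_*/(C_1+2)$, and let $n$ be the largest integer with $C_0\kappa\sqrt{nh}\le m$. Since $\kappa^2h$ is small, $n\ge1$. Consequently $1/r\le C\kappa$.

\emph{Step 2: The energy estimate.} By Lemma~\ref{lem:density} and the Markov property,
\begin{align}\label{eq:shifted}
\sum\E\ell_i'\le C_0\Lambda\qquad\text{and}\qquad\sum h\kappa^2\,\PP(|\delta_i|>m)\le Cnh\kappa^2\Lambda\le C\Lambda.
\end{align}
As $r|\zeta_i|\le1$, we may replace $\langle|\delta_i|\rangle$ by $1\wedge\langle|\delta_i|\rangle$ in \eqref{eq:recover}. Jensen's inequality then yields
\begin{align}\label{eq:recover2}
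r^2|\zeta_i|^2\le C\bigl\langle\Phi(\delta_i)+|\chi_i|^2+\ell_i'/h\bigr\rangle.
\end{align}
With Young's inequality and $(\Phi')^2\le C\Phi$, this implies
\[
C_1\E\bigl[r|\zeta_i||\Phi'(\delta_i)|\bigr]\le\E\bigl[|\chi_i|^2+\ell_i'/h+C\Phi(\delta_i)\bigr].
\]
Take expectations in \eqref{eq:Ito} and insert this bound. Since $\Phi(\delta_N)=0$, the discrete Gronwall lemma and \eqref{eq:shifted} give
\begin{align}\label{eq:energy}
\max\E\Phi(\delta_i)+\sum h\,\E|\chi_i|^2\le C(\Lambda+r^2).
\end{align}
By \eqref{eq:recover2}, $J_j(x)\le Cr^{-2}(\Lambda+r^2)$, which is the first claim.

\emph{Step 3: An estimate in $L^1$.} Put $\Gamma_i\coloneqq\langle h|\chi_i|^2+\ell_i'\rangle+hr^2$. By \eqref{eq:shifted} and \eqref{eq:energy}, $\E\sum\Gamma_i\le C(\Lambda+r^2)$. By \eqref{eq:recover}, $hr|\zeta_i|\le C(h\langle|\delta_i|\rangle+\Gamma_i)$. As $\delta_i=-\E_i\sum_{k=i}^{N-1}\E_k\cR_k$, inequality \eqref{eq:R1} shows that
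\[
\langle|\delta_i|\rangle\le C\,\E\Bigl[\sum_{k=i}^{N-1}\bigl(h\langle|\delta_k|\rangle+\Gamma_k\bigr)\Bigm|\cF_{t_i}\Bigr].
\]
Gronwall's lemma gives $\max\E|\delta_i|\le C(\Lambda+r^2)$. Extending the last sum to all $k\ge j$, we see that $\langle|\delta_i|\rangle$ is dominated by a nonnegative martingale with mean at most $C(\Lambda+r^2)$. By the inequalities of Doob and Markov,
\[
\max\langle|\delta_i|\rangle+\sum\Gamma_i\le C(\Lambda+r^2)
\]
on an event of probability at least $\frac34$. On that event, \eqref{eq:recover} implies
\[
\sum h|\zeta_i|^2\le C\bigl(r^{-2}(\Lambda+r^2)^2+\Lambda+r^2\bigr)\le s^2,\qquad\text{where }s\coloneqq C(1+\kappa\Lambda).
\]
By Chebyshev's inequality, each of the events
\[
\Bigl|\sum\one_{\{\sum_{k=j}^ih|\zeta_k|^2\le s^2\}}\,\zeta_i\cdot\Delta W_i\Bigr|\le2s\qquad\text{and}\qquad\Bigl|\sum\epsilon_i\Bigr|\le2\sqrt\Lambda
\]
also has probability at least $\frac34$. So the three events have an intersection of positive probability. By \eqref{eq:wdyn}, the deterministic number $w_j(x)$ equals $\sum(hc_i-\zeta_i\cdot\Delta W_i-\epsilon_i)$. On the intersection this is at most $As^2+2s+2\sqrt\Lambda$, which proves the second claim.
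\end{proof}

A stopping argument now removes the additive constants.

\begin{theorem}\label{thm:chain}
With $\Lambda\coloneqq\Lambda_0(x_0)$, it holds that
\[
w_0(x_0)\le C\kappa\Lambda(1+\kappa\Lambda)\qquad\text{and}\qquad J_0(x_0)\le C\kappa^2\Lambda.
\]
\end{theorem}
\begin{proof}
If $\kappa\Lambda>1$, this follows from Lemma~\ref{lem:core}. So let $\kappa\Lambda\le1$ and $\xi_0=x_0$. By the same lemma there is a constant $M$ such that $0\le w_i(x)\le M$ whenever $\kappa\Lambda_i(x)\le1$. Let $(\zeta(t),c(t))\coloneqq(\zeta_i,c_i)$ on $[t_i,t_{i+1})$, and put
\[
V_t\coloneqq w_0(x_0)+\int_0^t\zeta(s)\cdot\mathrm{d}W_s-\int_0^tc(s)\dd s.
\]
By \eqref{eq:wdyn}, $V_{t_i}=w_i-\sum_{k<i}\epsilon_k$, and in particular $\E V_T^2=\Lambda$. As $\Lambda_i(\xi_i)$ is a nonnegative supermartingale, the maximal inequalities give
\[
\PP\bigl(\max_i|V_{t_i}|>M+1\bigr)\le\kappa\Lambda+\Lambda.
\]
Let $\tau\coloneqq\inf\{t\colon|V_t|\ge M+3\}\wedge T$, and let $t_\nu$ be the first grid point with $t_\nu\ge\tau$. Then $\E[|V_{t_\nu}-V_\tau|\,|\,\cF_\tau]\le\kappa\sqrt h+A\kappa^2h\le\frac12$. On $\{\tau<T\}$ we thus have $|V_{t_\nu}|\ge M+2$ with conditional probability at least $\frac12$. Hence $p\coloneqq\PP(\tau<T)\le4\kappa\Lambda$.

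For $\lambda\coloneqq2A+2$, the drift of $\cosh(\lambda V_t)$ is at least $|\zeta(t)|^2$, by \eqref{eq:P1}. Since $|V|\le M+3$ on $[0,\tau]$,
\[
\E\int_0^\tau|\zeta(t)|^2\dd t\le\E[\cosh(\lambda V_\tau)-1]\le C\,\E V_\tau^2\le C(p+\Lambda)\le C\kappa\Lambda.
\]
The same bound follows for $\E\int_0^\tau c(t)\dd t$. After time $\tau$ we have
\[
\E\int_\tau^Tc(t)\dd t=\E\bigl[(V_\tau-V_T)\one_{\{\tau<T\}}\bigr]\le(M+3)p+\sqrt{\Lambda p}\le C\kappa\Lambda.
\]
Finally, the strong Markov property, Lemma~\ref{lem:core} and $\E\Lambda_\nu(\xi_\nu)\le\Lambda$ give
\[
\E\int_\tau^T|\zeta(t)|^2\dd t\le\E\bigl[(\kappa^2h+J_\nu(\xi_\nu))\one_{\{\tau<T\}}\bigr]\le C(p+\kappa^2\Lambda)\le C\kappa^2\Lambda.\qedhere
\]
\end{proof}

\subsection{From the Auxiliary Chain to the FBSDE}
For the scheme \eqref{eq:Euler}, put $v_i\coloneqq v(t_i,X^\pi_i)$, $D_i\coloneqq Y^\pi_i-u(t_i,X^\pi_i)$ and
\[
\zeta^\pi_i\coloneqq Z^\pi_i-v_i,\qquad c^\pi_i\coloneqq\cH(t_i,X^\pi_i,Z^\pi_i)-\cH(t_i,X^\pi_i,v_i)-\zeta^\pi_i\cdot b_i.
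\]
Thus $\E D_N^2=L_{\eta,\pi}$. With sums over $0\le i<N$, let
\[
Q\coloneqq\sum hc^\pi_i,\qquad S^\pi\coloneqq\sum\zeta^\pi_i\cdot\Delta W_i-Q,\qquad J\coloneqq\E\sum h|\zeta^\pi_i|^2<\infty.
\]
The standard inequalities for concave functions with $A$-Lipschitz gradient give
\begin{align}\label{eq:cocoercive}
\frac1{2A}\,|b_i-\nabla_z\cH(t_i,X^\pi_i,v_i)|^2\le c^\pi_i\le A|\zeta^\pi_i|^2.
\end{align}
If $\cH$ is uniformly concave, then also $|\zeta^\pi_i|^2\le Ac^\pi_i$.

\begin{lem}\label{lem:consistency}
We have $D_{i+1}-D_i=\zeta^\pi_i\cdot\Delta W_i-hc^\pi_i+\omega_i$, where
\[
\max_{k\le N}\E\Bigl|\sum_{i<k}\omega_i\Bigr|^2\le Ch(1+J).
\]
\end{lem}
\begin{proof}
Put $\bar v_t\coloneqq v(t,\bar X_t)$. By It\^o's formula and the PDE, the identity holds with
\[
\omega_i\coloneqq\int_{t_i}^{t_{i+1}}\bigl(\cH(t,\bar X_t,\bar v_t)-\cH(t_i,X^\pi_i,v_i)-(\bar v_t-v_i)\cdot b_i\bigr)\dd t-\int_{t_i}^{t_{i+1}}(\bar v_t-v_i)\cdot\mathrm{d}W_t.
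\]
Let $\mu_i\coloneqq1+|X^\pi_i|+|Z^\pi_i|$ and $\mathcal W_i\coloneqq1+h^{-1/2}\sup_{t_i\le t\le t_{i+1}}|W_t-W_{t_i}|$. The latter is independent of $\cF_{t_i}$, and its moments do not depend on $h$. We have $|b_i|\le C\mu_i$ and
\[
|\bar X_t-X^\pi_i|+|\bar v_t-v_i|\le C\mathcal W_i(\sqrt h+h\mu_i).
\]
By Assumption~\ref{ass:control}(ii), the first integrand is bounded by $C\mathcal W_i^2\mu_i(\sqrt h+h\mu_i)$. The quantity to be estimated is therefore at most $C\sum h\,\E[h\mu_i^2+h^2\mu_i^4]$.

By \eqref{eq:Xbound}, $\mu_i\le C(K+W^*)$. Together with $K^2h\le1$, this gives $\E[h^2\mu_i^4]\le Ch\,\E\mu_i^2$. Finally, $\mu_i\le C(1+|X^\pi_i|+|\zeta^\pi_i|)$, so Gronwall's lemma yields $\E\max_i|X^\pi_i|^2\le C(1+J)$. Hence $\sum h\,\E\mu_i^2\le C(1+J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The control error and the initial value.} By Lemma~\ref{lem:consistency},
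\begin{align}\label{eq:S}
\E|D_0+S^\pi|^2\le C(\cL+hJ).
\end{align}
Let $\xi_0=x_0$. On $\Omega_0$ we have $\xi_i=X^\pi_i$ for $i\le N$, so $S^\pi$, $Q$ and $\sum h|\zeta^\pi_i|^2$ agree there with their counterparts for the chain. By \eqref{eq:Xbound} and \eqref{eq:P1}, all six variables have $L^4$-norm at most $CK^2$. The first and second absolute moments of the three differences are thus at most $C\iota\,\ee^{-K^2}$.

Hence \eqref{eq:Lambda} and \eqref{eq:S} give $\Lambda_0(x_0)\le C(\cL+hJ)$, and Theorem~\ref{thm:chain} gives $J\le CK^2(\cL+hJ)$. Since $K^2h$ is small, $J\le CK^2\cL$. It follows that $hJ\le C\cL$ and $\Lambda_0(x_0)\le C\cL$. Using Theorem~\ref{thm:chain} once more, and \eqref{eq:S} with $\E S^\pi=-\E Q$, we arrive at
\begin{align}\label{eq:JQ}
J\le CK^2\cL,\qquad\E Q\le C\cB,\qquad\Var S^\pi\le C\cL,\qquad|D_0|\le C\cL^{1/2}+\E Q.
\end{align}
As $D_0=y_0-Y_0$, this proves the second bound in (a).

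\emph{Step 2: The forward component.} The true solution satisfies $\sup_t|X_t|\le C(1+W^*)$. By Assumption~\ref{ass:control}, the increments of $X$, $Y$, $Z$ and of the drift of $X$ over time intervals of length at most $h$ are $O(\sqrt h)$ in $L^4$. The map $x\mapsto\nabla_z\cH(t,x,v(t,x))$ is Lipschitz. So \eqref{eq:cocoercive} and a pathwise application of Gronwall's lemma give
\[
\Delta\coloneqq\max_{i\le N}|X_{t_i}-X^\pi_i|\le C\sqrt Q+\Xi,\qquad\text{where }\E\,\Xi^4\le Ch^2.
\]
Thus $\cE^X\le C(\E Q+h)$, which completes (a).

\emph{Step 3: The backward components.} Let $\cB_*\coloneqq\cB$ in case (b) and $\cB_*\coloneqq K^2\cL$ in case (c). In both cases \eqref{eq:JQ} gives $J+\cL\le C\cB_*$, and hence $\E Q\le C\cB_*$. Since $v$ is Lipschitz in $x$,
\[
\cE^Z\le C(J+\E\Delta^2+h)\le C\cB_*.
\]
Next, $\Var Q\le2J+2\Var S^\pi\le C\cB_*$, so that $\E Q^2\le C\cB_*(1+\cB_*)$. As $c^\pi_i\ge0$, Lemma~\ref{lem:consistency} and \eqref{eq:JQ} yield
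\[
\max_i\E D_i^2+\E\Delta^4\le C\cB_*(1+\cB_*).
\]
By Assumption~\ref{ass:control}(iii), $|Y_{t_i}-Y^\pi_i|\le|D_i|+C(1+\iota|X_{t_i}|+\Delta)\Delta$. For every $s>0$,
\[
\E\bigl[|X_{t_i}|^2\Delta^2\bigr]\le s^2\,\E\Delta^2+\E\Delta^4+\E\bigl[|X_{t_i}|^4\one_{\{|X_{t_i}|>s\}}\bigr].
\]
For $s^2=C(1+|\log\cB_*|)$ the last term is at most $C\cB_*$, because $X$ has Gaussian tails. This proves the bound on $\cE^Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Take $y_0=Y_0$, and let $\rho$ be the projection of $v$ onto the ball of radius $K$. If $\iota=0$ and $K$ is large, then $\zeta^\pi_i=0$. If $\iota=1$, then $|\rho|\le|v|$ gives $\max_i|X^\pi_i|\le C(1+W^*)$, and hence
\[
|\zeta^\pi_i|\le C(1+W^*)\one_{\{C(1+W^*)>K\}}.
\]
So $\E[|\zeta^\pi_i|^2+|\zeta^\pi_i|^4]\le C\ee^{-K^2/C}\le Ch$ as soon as $K^2$ exceeds a large multiple of $\lambda_\pi$. In both cases Lemma~\ref{lem:consistency} with $D_0=0$ shows $L_{\eta,\pi}\le Ch$. A near-minimizer therefore satisfies $h\le\cL\le Ch$ and $h\le\cB\le CKh\le C\sqrt h$. Now apply Theorem~\ref{thm:main}.
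\end{proof}

\section{Sufficient Conditions on the Coefficients}\label{sec:sufficient}
Assumption~\ref{ass:control}(iii) involves the unknown function $u$. In the following two cases it can be read off from the data.

\begin{theorem}
\begin{itemize}
\item[(a)] Consider the linear-quadratic problem of minimizing
\[
\E\Bigl[\int_0^T\bigl(X_t^\top R_xX_t+\alpha_t^\top R_\alpha\alpha_t\bigr)\dd t+X_T^\top R_gX_T\Bigr]
\]
subject to $\mathrm{d}X_t=(MX_t+m_0+B\alpha_t)\dd t+\sigma\dd W_t$. Let $\sigma$ be invertible, $R_x$ and $R_g$ positive semidefinite, and $R_\alpha$ positive definite. Then the associated FBSDE satisfies Assumption~\ref{ass:control} with $\iota=1$. If $B$ has rank $d$, then $\cH$ is uniformly concave.
\item[(b)] Suppose that Assumption~\ref{ass:control}(i),(ii) holds with $\iota=0$ and that $\cH(\cdot,\cdot,0)$ is bounded. Let $g$, $\nabla g$ and $\nabla^2g$ be bounded, and let $\nabla^2g$ be H\"older continuous. Then Assumption~\ref{ass:control}(iii) holds, possibly with a larger $A$.
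\end{itemize}
\end{theorem}
\begin{proof}
(a) The Hamiltonian is the quadratic polynomial
\[
\cH(x,z)=z\cdot\sigma^{-1}(Mx+m_0)+x^\top R_xx-\tfrac14\bigl|R_\alpha^{-1/2}(\sigma^{-1}B)^\top z\bigr|^2.
\]
This gives (i), (ii) and the statement on uniform concavity. The Riccati equation has a solution on all of $[0,T]$, see \cite[Chapter~6]{YZ}. Hence the PDE has a solution which is a quadratic polynomial in $x$ with coefficients in $C^1([0,T])$, and (iii) follows.

(b) We use the following special case of \cite[Chapter~V, Theorem~8.1]{LSU}, as is done in \cite[Section~6]{BF}. Let $\alpha\in(0,1)$ and $g\in H^{2+\alpha}(\R^d)$. Suppose that $|f(t,x,z)|\le C(1+|z|)^2$, and that $f$ is H\"older continuous with exponents $(\alpha/2,\alpha,\alpha)$ for bounded $z$, uniformly in $(t,x)$. Then $\tilde u_t=\frac12\Delta\tilde u+f(t,x,\nabla\tilde u)$, $\tilde u(0,\cdot)=g$, has a solution in the parabolic H\"older space $H^{1+\alpha/2,2+\alpha}([0,T]\times\R^d)$.

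After the substitution $x\mapsto\sigma^{-1}x$, the function $f(t,x,z)=\cH(T-t,x,z)$ meets these conditions by (ii). The gradient of $u(t,x)\coloneqq\tilde u(T-t,x)$ is then bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAO} K.~Andersson, A.~Andersson and C.~W.~Oosterlee. Convergence of a robust deep FBSDE method for stochastic control. \emph{SIAM J. Sci. Comput.} 45 (2023), A226--A255.
\bibitem{AAO2} K.~Andersson, A.~Andersson and C.~W.~Oosterlee. The deep multi-FBSDE method: a robust deep learning method for coupled FBSDEs. \emph{J. Sci. Comput.} 106 (2026), article 77.
\bibitem{BF} C.~Bender and B.~S.~Flierl. A deep BSDE method for a class of strongly coupled FBSDEs. arXiv:2609.29285, 2026.
\bibitem{BS} C.~Bender and J.~Steiner. A posteriori estimates for backward SDEs. \emph{SIAM/ASA J. Uncertain. Quantif.} 1 (2013), 139--163.
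\bibitem{CR} J.-F.~Chassagneux and A.~Richou. Numerical simulation of quadratic BSDEs. \emph{Ann. Appl. Probab.} 26 (2016), 262--304.
\bibitem{CLX} X.~Cheng, Y.~Li and W.~Xiong. Deep truncated FBSDE method for high-dimensional nonlinear PDEs and fully coupled FBSDEs. arXiv:2609.39616, 2026.
\bibitem{EHJ} W.~E, J.~Han and A.~Jentzen. Deep learning-based numerical methods for high-dimensional parabolic partial differential equations and backward stochastic differential equations. \emph{Commun. Math. Stat.} 5 (2017), 349--380.
\bibitem{HJE} J.~Han, A.~Jentzen and W.~E. Solving high-dimensional partial differential equations using deep learning. \emph{Proc. Natl. Acad. Sci. USA} 115 (2018), 8505--8510.
\bibitem{HL} J.~Han and J.~Long. Convergence of the deep BSDE method for coupled FBSDEs. \emph{Probab. Uncertain. Quant. Risk} 5 (2020), article 5.
\bibitem{JL} Y.~Jiang and J.~Li. Convergence of the deep BSDE method for FBSDEs with non-Lipschitz coefficients. \emph{Probab. Uncertain. Quant. Risk} 6 (2021), 391--408.
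\bibitem{Kob} M.~Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28 (2000), 558--602.
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{LM} V.~Lemaire and S.~Menozzi. On some non asymptotic bounds for the Euler scheme. \emph{Electron. J. Probab.} 15 (2010), 1645--1681.
\bibitem{MPY} J.~Ma, P.~Protter and J.~Yong. Solving forward-backward stochastic differential equations explicitly -- a four step scheme. \emph{Probab. Theory Related Fields} 98 (1994), 339--359.
\bibitem{NHO} B.~Negyesi, Z.~Huang and C.~W.~Oosterlee. Generalized convergence of the deep BSDE method: a step towards fully-coupled FBSDEs and applications in stochastic control. arXiv:2403.18552.
\bibitem{Nir} L.~Nirenberg. Remarks on strongly elliptic partial differential equations. \emph{Comm. Pure Appl. Math.} 8 (1955), 649--675.
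\bibitem{RSZ} C.~Reisinger, W.~Stockinger and Y.~Zhang. A posteriori error estimates for fully coupled McKean--Vlasov forward-backward SDEs. \emph{IMA J. Numer. Anal.} 44 (2024), 2323--2369.
\bibitem{YZ} J.~Yong and X.~Y.~Zhou. \emph{Stochastic Controls: Hamiltonian Systems and HJB Equations}. Springer, 1999.
\bibitem{Zha} X.~Zhang. A posteriori error analysis for decoupled neural approximations of fully coupled FBSDEs with control mismatch. arXiv:2606.29474, 2026.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:general}}\label{app}
For $t\in[t_i,t_{i+1})$, write $\bar u_t\coloneqq u(t,\bar X_t)$ and $\bar v_t\coloneqq v(t,\bar X_t)$, and put $D_t\coloneqq\bar Y_t-\bar u_t$ and $\zeta_t\coloneqq Z^\pi_i-\bar v_t$. The process $D$ extends continuously to $T$, with $\E D_T^2=L_{\eta,\pi}$. All these processes have finite moments, and $\E|\bar X_t|^2\le CK^2$. Assumption~\ref{ass:general} gives
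\[
|F_i|\le CK(K+|X^\pi_i|+|Y^\pi_i|),\qquad|Y^\pi_i|\le|\bar Y_t-Y^\pi_i|+|D_t|+C(1+|\bar X_t|).
\]
Since $K|\pi|$ is small, it follows that
\[
|\bar Y_t-Y^\pi_i|\le|D_t|+CK|\pi|\bigl(K+|X^\pi_i|+|\bar X_t|\bigr)+2K|W_t-W_{t_i}|.
\]
Using $K^2|\pi|\le1$, we obtain a process $q\geq0$ such that
\begin{align}\label{eq:q}
|t-t_i|^{1/2}+|X^\pi_i-\bar X_t|+|Y^\pi_i-\bar u_t|\le2|D_t|+q_t,\qquad\E q_t^2\le CK^2|\pi|.
\end{align}
Let $\bar b,\bar\sigma,\bar F$ be the coefficients evaluated at $(t,\bar X_t,\bar u_t,\bar v_t)$. By It\^o's formula and \eqref{eq:PDE}, $\mathrm{d}D_t=f_t\dd t+\theta_t\cdot\mathrm{d}W_t$ with
\begin{align*}
f_t&\coloneqq F_i-\bar F-\nabla u\cdot(b_i-\bar b)-\tfrac12\tr\bigl[(\sigma_i\sigma_i^\top-\bar\sigma\bar\sigma^\top)\nabla^2u\bigr],\\
\theta_t&\coloneqq\zeta_t+(\bar\sigma-\sigma_i)^\top\nabla u,
\end{align*}
where the derivatives of $u$ are taken at $(t,\bar X_t)$. By \eqref{eq:q},
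\[
|f_t|\le CK(|D_t|+|\zeta_t|+q_t)\qquad\text{and}\qquad|\theta_t-\zeta_t|\le C(|D_t|+q_t).
\]
It\^o's formula for $D^2$ and Young's inequality now give
\[
\E D_t^2+\frac14\,\E\int_t^T|\zeta_s|^2\dd s\le L_{\eta,\pi}+CK^2|\pi|+CK^2\int_t^T\E D_s^2\dd s.
\]
By Gronwall's lemma,
\[
\sup_{t\le T}\E D_t^2+\E\int_0^T|\zeta_t|^2\dd t\le C\ee^{CK^2}(L_{\eta,\pi}+|\pi|).
\]
The process $\bar X$ solves the Lipschitz SDE for $X$, up to perturbations of the drift and the diffusion coefficient which are bounded by $C(|D_t|+|\zeta_t|+q_t)$. A further application of Gronwall's lemma gives the same bound for $\sup_t\E|X_t-\bar X_t|^2$. Finally, $u$ and $v$ are Lipschitz in $x$, so that, with $q_T\coloneqq0$,
\begin{align*}
|X_t-X^{\eta,\pi}_t|+|Y_t-Y^{\eta,\pi}_t|&\le C\bigl(|X_t-\bar X_t|+|D_t|+q_t\bigr),&&t\le T,\\
|Z_t-Z^{\eta,\pi}_t|&\le C|X_t-\bar X_t|+|\zeta_t|,&&t<T.
\end{align*}
This proves the theorem.\qed

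\end{document}
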